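\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\trim}{\mathrm{trim}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\title{Height functions for tree growth models\\ with uniform backward dynamics}
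\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geldbach (2023) showed that every extremal Markov chain of plane trees with uniform backward dynamics arises by sampling from an essentially unique interval partition tree, equipped with a planar order and two kinds of weight functions. We give a short, self-contained proof. The chain determines a lower semicontinuous function on $[0,1]$. The real tree coded by this function is the required interval partition tree, and its planar order and weights are read off from the order of $[0,1]$. No representation theorem for exchangeable arrays, ultrametrics or hierarchies is needed. The decomposition into extremal chains and the Gromov--Prokhorov scaling limit follow quickly from the same construction.
\end{abstract}

\section{Introduction}

This paper concerns random plane trees which grow one leaf at a time and which, when time is reversed, lose their leaves in uniformly random order. Geldbach \cite{Gel} classified these processes, and our aim is a simple proof of his theorem. We begin with the notions needed to state it.

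Write $\TT_n$ for the set of rooted plane trees with $n$ leaves in which the root has degree $1$ and no vertex has degree $2$. The root does not count as a leaf. To \emph{delete} a leaf is to remove it together with its edge and then to suppress the vertex of degree $2$ that this may create.

\begin{definition}
A \emph{tree growth chain with uniform backward dynamics}, or \emph{chain} for short, is a Markov chain $(T_n,n\geq1)$ with $T_n\in\TT_n$ such that, conditionally on $T_{n+1}$, the tree $T_n$ is distributed as the result of deleting a uniform leaf of $T_{n+1}$. A chain is \emph{extremal} if its law is an extreme point of the convex set of all laws of chains.
\end{definition}

A \emph{real tree} is a complete separable metric space $(\bfT,d)$ in which any two points $x,y$ are joined by exactly one arc $\seg xy$, and this arc is isometric to an interval. Our real trees carry a root $r$ and a Borel probability measure $\mu$, with closed support $\supp\mu$. We write $|x|=d(r,x)$ for the height of $x$, and $x\preceq y$ if $x\in\seg ry$. The most recent common ancestor $x\wedge y$ depends continuously on $(x,y)$, and
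\[
d(x,y)=|x|+|y|-2|x\wedge y|.
\]
Let $F(x)=\{y:x\preceq y\}$. The \emph{subtrees of $x$} are the connected components of $F(x)\setminus\{x\}$. The subtree of $x$ containing a given point $y\succ x$ is the open set
\begin{equation}\label{eq:subtree}
\{z\in\bfT:|y\wedge z|>|x|\}.
\end{equation}
We call $x$ a \emph{branchpoint} if $\bfT\setminus\{x\}$ has at least three components. By separability there are countably many branchpoints, and each point has countably many subtrees. Let $\mu_s$ be the restriction of $\mu$ to the points that have a subtree and are not atoms.

\begin{definition}[IP-tree, Forman \cite{For}]
We call $(\bfT,d,r,\mu)$ an \emph{interval partition tree}, or \emph{IP-tree}, if the following hold.
\begin{enumerate}
\item \emph{Spanning.} $\bfT=\bigcup_{x\in\supp\mu}\seg rx$.
\item \emph{Spacing.} $|x|+\mu(F(x))=1$ for all branchpoints $x$ and all $x\in\supp\mu$.
\end{enumerate}
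\end{definition}

The spacing identity also holds, trivially, at the root.

\begin{definition}\label{def:planar}
A \emph{planar order} $\psi$ consists of a total order, from left to right, on the subtrees of each point of $\bfT$. If $x$ and $y$ are incomparable under $\preceq$, then $x$ is \emph{left of} $y$ if the subtree of $x\wedge y$ containing $x$ is left of the one containing $y$.
\end{definition}

A planar order turns the tree spanned by $r,x_1,\dots,x_n$ into a labelled plane tree $\psi_n(x_1,\dots,x_n)$. The maps $\psi_n$ are measurable, because ``left of'' is an open relation. They are also consistent under passing to any subfamily of the points, listed in any order. Conversely, such a consistent family orders the subtrees of each point through $\psi_2$, and is determined by these orders. Planar orders are presented in \cite{Gel} through the maps $\psi_n$; see Definition 1.4 and Remark 1.9 there.

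The main result is the following theorem, which is \cite[Theorem 1.5]{Gel}.

\begin{theorem}[Classification]\label{thm:main}
Every extremal chain has the law $\rho_\bfT$ of Construction \ref{con:sampling} below, for some tuple $\bfT=(\bfT,d,r,\mu,\psi,\lambda,\{\beta_a\}_a)$ consisting of
\begin{enumerate}
\item an IP-tree $(\bfT,d,r,\mu)$,
\item a planar order $\psi$,
\item a Borel function $\lambda:\bfT\to[0,1]$,
\item for each atom $a$ of $\mu$, a function $\beta_a$ from the subtrees of $a$ to $[0,1]$, nondecreasing from left to right.
\end{enumerate}
If two such tuples satisfy $\rho_\bfT=\rho_{\bfT'}$, then
\begin{enumerate}
\item[(i)] there is an isometry $\varphi$ of $\bfT$ onto $\bfT'$ which carries $r$ to $r'$ and $\mu$ to $\mu'$,
\item[(ii)] $\varphi$ can be chosen to carry $\psi$ to $\psi'$, and this requirement determines $\varphi$,
\item[(iii)] for this choice, $\lambda'\circ\varphi=\lambda$ in $L^1(\mu_s)$,
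\item[(iv)] for this choice, $\beta'_{\varphi(a)}(\varphi(\bfS))=\beta_a(\bfS)$ for every atom $a$ and every subtree $\bfS$ of $a$.
\end{enumerate}
\end{theorem}

We refer to such a tuple as a \emph{decorated IP-tree}.

\begin{remark}
By (ii), once $(\bfT,d,r,\mu,\psi)$ is fixed, $\varphi$ is the identity. Then $\lambda\in L^1(\mu_s)$ and all the $\beta_a$ are unique outright. On a fixed IP-tree, $\psi$ is unique up to the symmetries of that tree. This is the sense in which its uniqueness is proved in \cite[Section 3.2]{Gel}, and no more is true. Indeed, join two atoms of mass $1/2$ to the root by separate segments of length $1/2$. This IP-tree has two planar orders, and they give the same chain.
\end{remark}

Theorem \ref{thm:main} belongs to the family of de Finetti-type theorems for combinatorial structures. Evans, Gr\"ubel and Wakolbinger \cite{EGW} obtained a sampling representation for binary trees. Forman, Haulk and Pitman \cite{FHP} obtained one for non-plane trees, and Forman \cite{For} made it unique by introducing IP-trees. A second line of work samples from the unit interval instead of a tree. It includes Gnedin's theorem on compositions \cite{Gne}, Gerstenberg's theorem on interval hypergraphs \cite{Ger}, which covers plane trees, and the comb representation of coalescents by Foutel-Rodier, Lambert and Schertzer \cite{FLS}. Our proof takes the second point of view in order to reach the conclusions of the first; Remark \ref{rem:credit} gives the details.

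\begin{construction}[{\cite[Construction 1.7]{Gel}}]\label{con:sampling}
Given a decorated IP-tree, let $(\xi_i,U_i)$, $i\geq1$, be i.i.d.\ with law $\mu\otimes\Leb$ on $\bfT\times[0,1]$. Take the tree spanned by $r,\xi_1,\dots,\xi_n$. Attach a new root to $r$, attach a new leaf labelled $i$ to $\xi_i$ for each $i\leq n$, and suppress all vertices of degree $2$. Order the leaves as follows.
\begin{enumerate}
\item[(a)] If $\xi_i$ and $\xi_j$ are incomparable, then $i$ is left of $j$ exactly when $\xi_i$ is left of $\xi_j$.
\item[(b)] If $\xi_j$ lies in a subtree $\bfS$ of $\xi_i$, then $i$ is left of $j$ exactly when $U_i\leq\beta_{\xi_i}(\bfS)$ in case $\xi_i$ is an atom, and exactly when $U_i\leq\lambda(\xi_i)$ in case it is not.
\item[(c)] If $\xi_i=\xi_j$, then $i$ is left of $j$ exactly when $U_i<U_j$.
\end{enumerate}
Almost surely, a sample point that is not an atom occurs only once and has at most one subtree. Since each $\beta_a$ is monotone, the rules therefore define a plane tree $\widetilde T_n$ with labelled leaves. Let $T_n$ be $\widetilde T_n$ without its labels, and let $\rho_\bfT$ be the law of $(T_n,n\geq1)$.
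\end{construction}

The same method gives the converse of the theorem and the decomposition of \cite[Corollary 1.10]{Gel}.

\begin{cor}\label{cor:decomposition}
The extremal laws of chains are exactly the laws $\rho_\bfT$. The law of any chain equals $\int\rho\,\nu(d\rho)$ for a unique probability measure $\nu$ carried by the extremal laws.
\end{cor}

The idea of the proof is to line up the leaves along $[0,1]$ from left to right. The leaves above an internal vertex then fill an open interval $I$, and the spacing property says that this vertex must sit at height $1-\Leb(I)$. So we let $H(t)$ be the supremum of $1-\Leb(I)$ over all these intervals that contain $t$. The function $H$ does not depend on how the leaves are labelled, so it is deterministic when the chain is extremal. The tree that it codes turns out to be the IP-tree we want.

\begin{example}
If every $T_n$ is a star, then $H=0$ and $\bfT$ is a point. If $\bfT=[0,1]$ with $r=0$, $\mu=\Leb$ and $\lambda\equiv c\in(0,1)$, then $H(t)=\min\{t/c,(1-t)/(1-c)\}$. For the tree with two atoms described above, $H$ vanishes on $\{0,1/2,1\}$ and equals $1/2$ elsewhere. As the last case shows, the values of $H$ on a null set matter.
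\end{example}

\begin{remark}\label{rem:credit}
The proof in \cite{Gel}, to our knowledge the only previous one, encodes the chain as a dendritic system. It obtains a real tree from Gufler's representation of exchangeable ultrametrics \cite{Guf} and a randomised left--right rule from the Aldous--Hoover--Kallenberg theorem. A case analysis reduces this rule to $(\psi,\lambda,\{\beta_a\}_a)$, and two theorems of \cite{For} on mass-structural equivalence supply the IP-tree and its uniqueness. We need none of these steps. Our proof of Theorem \ref{thm:main} uses Kolmogorov's extension theorem, regular conditional distributions, the law of large numbers (including its versions for empirical measures) and basic facts about real trees.

Several ideas are borrowed. The exchangeable labelling and the use of leaf frequencies as distances come from \cite{EGW}; see also \cite{FHP,For}. Uniform positions are recovered from an exchangeable order as in \cite{Gne,Ger}. The function $1-H$ is a comb in the sense of \cite{FLS}, a notion originating in \cite{LU}. Proposition \ref{prop:height} is a variant of the interval representations in \cite{Ger,FLS}, and the countability argument in its proof plays the part of the lemma on the Sorgenfrey plane in \cite{Ger}. Coding trees by functions is classical \cite{Ald,Duq}, and L\"ohr \cite{Loh} treats lower semicontinuous functions. For uniqueness we match two samples, as in the usual proof of Gromov's reconstruction theorem \cite[Chapter $3\frac12$]{Gro}; Geldbach uses such a coupling for $\psi$, and leaf frequencies for $\lambda$ and $\beta_a$. What we add is the short route to $H$, the observation that $H$ codes an IP-tree directly, and a single formula that produces both kinds of weights.
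\end{remark}

Finally, we recover the scaling limit of \cite[Theorem 1.17]{Gel}. Let $T_n^\trim$ be $T_n$ with its leaves and their edges removed, each leaf leaving mass $1/n$ at its parent. Let the length of an edge be $1/n$ times the difference between the numbers of leaves of $T_n$ above its two ends, and identify points at distance $0$. The \emph{Gromov--Prokhorov distance} between two rooted weighted spaces is the infimum of all $\eps$ for which there is a measurable relation $R$ with the following properties: it contains the pair of roots, it has mass at least $1-\eps$ under some coupling of the two measures, and its distortion $\sup_{(x,y),(x',y')\in R}|d_1(x,x')-d_2(y,y')|$ is at most $\eps$.

\begin{theorem}\label{thm:scaling}
For every chain, $T_n^\trim$ converges almost surely in the Gromov--Prokhorov distance to a random IP-tree. The law of the limit is the image of $\nu$ under $\rho_\bfT\mapsto(\bfT,d,r,\mu)$.
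\end{theorem}

Section \ref{sec:height} constructs the function $H$. Section \ref{sec:classification} proves Theorem \ref{thm:main} and Corollary \ref{cor:decomposition}, and Section \ref{sec:scaling} proves Theorem \ref{thm:scaling}.

\section{Height functions}\label{sec:height}

In this section we replace a chain by a function on $[0,1]$. The first step is to label the leaves. A \emph{labelled chain} is a random sequence $(\widetilde T_n,n\geq1)$ with three properties: $\widetilde T_n$ is a tree in $\TT_n$ whose leaves are labelled by $[n]=\{1,\dots,n\}$; deleting leaf $n+1$ from $\widetilde T_{n+1}$ gives $\widetilde T_n$; and the law of $\widetilde T_n$ is invariant under permutations of $[n]$. A finite permutation of $\NN$ acts on such a sequence by relabelling all sufficiently late terms, which determine the earlier ones. This action preserves the law.

\begin{lemma}\label{lem:label}
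Forgetting the labels is an affine bijection from the laws of labelled chains to the laws of chains. If a chain is extremal, then every permutation-invariant event of its labelled chain has probability $0$ or $1$.
\end{lemma}

\begin{proof}
Take a labelled chain, with unlabelled trees $T_n$. A permutation of $[n]$ changes none of $T_n,T_{n+1},\dots$, so conditionally on these trees the labelling of $T_n$ is uniform. Hence $(T_n)$ is Markov with uniform backward dynamics. The law of a labelled chain and the law of a chain are both determined by the marginal laws of the $T_n$, so the map is injective. It is also surjective. Given a chain, label $T_n$ uniformly. Deleting leaf $n$ gives a uniformly labelled copy of $T_{n-1}$, so Kolmogorov's extension theorem provides a labelled chain with the right marginals.

Conditioning on a nontrivial invariant event and on its complement writes the law of a labelled chain as a mixture of two distinct such laws. This proves the last claim.
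\end{proof}

From now on all chains are labelled. The left-to-right orders of the leaves combine to a total order on $\NN$, whose restriction to each $[n]$ is uniform. This order therefore has the same law as the order induced by an i.i.d.\ uniform sequence. By the law of large numbers, the \emph{positions}
\[
V_i=\limsup_{n\to\infty}\frac1n\#\{k\leq n:k\text{ is left of }i\}
\]
are i.i.d.\ uniform on $[0,1]$, and almost surely
\begin{equation}\label{eq:order}
i\text{ is left of }j\iff V_i<V_j.
\end{equation}

For $i\neq j$, let $D_{ij}\subseteq\NN$ be the set of leaves that descend from the most recent common ancestor of $i$ and $j$. Whether $k\in D_{ij}$ can be read off from any $\widetilde T_n$ with $n\geq i,j,k$. Each $D_{ij}$ is an interval for the left-to-right order, any two of these sets are nested or disjoint, and $k,l\in D_{ij}$ implies $D_{kl}\subseteq D_{ij}$. The order and the sets $D_{ij}$ together determine the labelled chain. Put
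\[
I_{ij}=\Big(\inf_{k\in D_{ij}}V_k,\ \sup_{k\in D_{ij}}V_k\Big),\qquad h_{ij}=1-\Leb(I_{ij}).
\]

\begin{lemma}\label{lem:intervals}
Almost surely, any two of the open intervals $I_{ij}$ are nested or disjoint, and
\begin{equation}\label{eq:clades}
D_{ij}=\{k:V_k\in\overline{I_{ij}}\}=\{i\}\cup\{k\neq i:h_{ik}\geq h_{ij}\}\qquad\text{for all }i\neq j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $i\neq j$. The events that $V_k$ is an endpoint of $I_{ij}$, for $k\notin\{i,j\}$, all have the same probability, and at most two of them occur. So they are null. The first equality follows, because $D_{ij}$ is an interval for the order \eqref{eq:order}.

If $I_{ij}$ and $I_{kl}$ meet, then their intersection contains a position. Hence $D_{ij}$ and $D_{kl}$ meet, so they are nested, and so are the two intervals.

Let $k\neq i$. If $k\in D_{ij}$, then $D_{ik}\subseteq D_{ij}$ and $h_{ik}\geq h_{ij}$. Otherwise $\overline{I_{ik}}$ contains both $\overline{I_{ij}}$ and the point $V_k\notin\overline{I_{ij}}$, so $h_{ik}<h_{ij}$.
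\end{proof}

\begin{definition}
For $s,t\in[0,1]$ let $m(s,t)=\sup\{h_{ij}:s,t\in I_{ij}\}$, where $\sup\emptyset=0$. The \emph{height function} of the chain is $H(t)=m(t,t)$.
\end{definition}

Since the $I_{ij}$ are open subintervals of $(0,1)$, the function $H$ is lower semicontinuous and vanishes at $0$ and $1$. Almost surely,
\begin{equation}\label{eq:min}
m(s,t)=\min_{[s,t]}H\leq1-(t-s)\qquad\text{for all }s\leq t.
\end{equation}
Only the inequality $m(s,t)\geq\min_{[s,t]}H$ needs an argument. If $H>c\geq0$ on $[s,t]$, then finitely many $I_{ij}$ with $h_{ij}>c$ cover $[s,t]$. The maximal ones among them are disjoint, so by connectedness one of them covers $[s,t]$. Thus $m(s,t)>c$.

For $s\leq t$, the value $m(s,t)$ is the supremum of $m(q,q')$ over rationals $q<s$ and $q'>t$ in $[0,1]$. So we may identify $H$ with the countable family of random variables $m(q,q')$, each of which is invariant under finite permutations of the labels. The next proposition is the key to the classification.

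\begin{prop}\label{prop:height}
The height function of an extremal chain is deterministic. For any chain with a deterministic height function, almost surely, for all $i\neq j$,
\begin{equation}\label{eq:key}
h_{ij}=m(V_i,V_j)\qquad\text{and}\qquad D_{ij}=\{k:m(V_i,V_k)\geq m(V_i,V_j)\}.
\end{equation}
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:label}. For the second, suppose that $V_i<V_j$. If $I_{kl}$ contains $V_i$ and $V_j$, then $i,j\in D_{kl}$ and so $h_{kl}\leq h_{ij}$. Moreover $(V_i,V_j)\subseteq I_{ij}$. Therefore
\[
\min_{[V_i,V_j]}H=m(V_i,V_j)\leq h_{ij}\leq\inf_{(V_i,V_j)}H.
\]
If $m(V_i,V_j)<h_{ij}$, choose rationals $c\in(m(V_i,V_j),h_{ij})$ and $q\in(V_i,V_j)$. Then $H>c$ on $(V_i,V_j)$, while $H<c$ at one of the endpoints. Hence
\[
V_i=\sup\{t<q:H(t)<c\}\qquad\text{or}\qquad V_j=\inf\{t>q:H(t)<c\}.
\]
As $c$ and $q$ vary, the right-hand sides range over a deterministic countable set, which the positions almost surely avoid. This proves the first identity. The second follows from \eqref{eq:clades}.
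\end{proof}

\section{Classification}\label{sec:classification}

We split Theorem \ref{thm:main} into two propositions, proved in Sections \ref{sec:existence} and \ref{sec:uniqueness}. Note that Construction \ref{con:sampling} produces a labelled chain, in which
\begin{equation}\label{eq:sampled}
D_{ij}=\{k:\xi_k\in F(\xi_i\wedge\xi_j)\}=\{k:|\xi_i\wedge\xi_k|\geq|\xi_i\wedge\xi_j|\}.
\end{equation}
Whenever \eqref{eq:sampled} holds for an i.i.d.\ sample $(\xi_i)$ from a weighted real tree, the law of large numbers, applied conditionally on $\xi_i$ and $\xi_j$, gives
\begin{equation}\label{eq:frequency}
\lim_{n\to\infty}\frac1n\#(D_{ij}\cap[n])=\mu(F(\xi_i\wedge\xi_j))\qquad\text{almost surely.}
\end{equation}

\begin{prop}\label{prop:existence}
A labelled chain with a deterministic height function has the law of the labelled chain sampled from some decorated IP-tree.
\end{prop}

\begin{prop}\label{prop:uniqueness}
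If two decorated IP-trees give labelled chains with the same law, then statements (i)--(iv) of Theorem \ref{thm:main} hold.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence follows from Propositions \ref{prop:height} and \ref{prop:existence}. Uniqueness follows from Lemma \ref{lem:label} and Proposition \ref{prop:uniqueness}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decomposition}]
By Lemma \ref{lem:label} we may work with labelled chains. By \eqref{eq:order} and \eqref{eq:key}, the law of a labelled chain with deterministic height function $H$ is a measurable function of $H$; call it $\rho^H$. This law is extremal, because both components of any convex decomposition again have height function $H$. In Construction \ref{con:sampling} the height function is a symmetric function of an i.i.d.\ sequence. It is deterministic by the Hewitt--Savage zero--one law, so $\rho_\bfT$ is extremal.

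Now let $\PP$ be the law of any labelled chain. Since $H$ is invariant, $\PP(\,\cdot\mid H)$ is almost surely the law of a labelled chain with deterministic height function $H$, that is, $\rho^H$. So we can take for $\nu$ the law of $\rho^H$ under $\PP$. Under an extremal law $\rho$ we have $\rho^H=\rho$ almost surely. Hence in any decomposition of $\PP$ into extremal laws, the mixing measure is the law of $\rho^H$ under $\PP$.
\end{proof}

\subsection{Existence of the representation}\label{sec:existence}

Fix a labelled chain with deterministic height function $H$. We build a tree by taking a segment of length $H(s)$ for each $s$, and gluing the segments for $s$ and $t$ up to height $m(s,t)$.

\begin{construction}\label{con:tree}
On the set $\{(s,y):0\leq s\leq1,\ 0\leq y\leq H(s)\}$ define
\[
\langle(s,y),(t,z)\rangle=\min\{y,z,m(s,t)\},\qquad d((s,y),(t,z))=y+z-2\langle(s,y),(t,z)\rangle.
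\]
By \eqref{eq:min}, any three points $u,v,w$ satisfy $\langle u,v\rangle\leq\langle v,v\rangle$ and
\begin{equation}\label{eq:hyperbolic}
\langle u,w\rangle\geq\min\{\langle u,v\rangle,\langle v,w\rangle\},
\end{equation}
so $d$ is a pseudometric. Identify points at distance $0$ and let $\bfT$ be the completion. Let $r$ be the common class of the points $(s,0)$, let $p(s)$ be the class of $(s,H(s))$, and let $\mu$ be the image of $\Leb$ under $p$.
\end{construction}

We check that this is a weighted real tree. The map $y\mapsto(s,y)$ is an isometric path from $r$ to $p(s)$, so $\bfT$ is connected. If $y<H(s)$, then lower semicontinuity identifies $(s,y)$ with $(q,y)$ for all $q$ near $s$. Hence the points with rational coordinates are dense. The bracket is the Gromov product $\frac12(|u|+|v|-d(u,v))$, so \eqref{eq:hyperbolic}, which passes to the completion, says that $\bfT$ is $0$-hyperbolic. A complete, separable, connected, $0$-hyperbolic metric space is a real tree \cite[Theorem 3.40]{Eva}. Finally, $p$ is Borel, because its distance $H(s)+z-2\min\{z,m(s,t)\}$ to each point $(t,z)$ is a Borel function of $s$.

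All heights in $\bfT$ are at most $1$, and
\begin{equation}\label{eq:meet}
|p(s)\wedge p(t)|=m(s,t).
\end{equation}
So \eqref{eq:key} says that \eqref{eq:sampled} holds for the i.i.d.\ sample $\xi_i=p(V_i)$.

\begin{lemma}\label{lem:preimage}
If $\bfS$ is a subtree of a point $x\in\bfT$, then $p^{-1}(\bfS)$ is a nonempty open interval. In particular, $\mu(\bfS)>0$.
\end{lemma}

\begin{proof}
The open set $\bfS$ contains some point $(s,y)$, and hence also its descendant $p(s)$. By \eqref{eq:subtree} and \eqref{eq:meet}, $p^{-1}(\bfS)=\{t:m(s,t)>|x|\}$. By \eqref{eq:min}, this is the component containing $s$ of the open set $\{H>|x|\}\subseteq(0,1)$.
\end{proof}

\begin{lemma}\label{lem:IP}
$(\bfT,d,r,\mu)$ is an IP-tree.
\end{lemma}

\begin{proof}
Let $g(x)=|x|+\mu(F(x))$. If $p(s),p(t)\in F(x)$, then $|s-t|\leq1-m(s,t)\leq1-|x|$ by \eqref{eq:min} and \eqref{eq:meet}. Thus $g\leq1$. The relation $\preceq$ is closed, so $g$ is upper semicontinuous by Fatou's lemma. Hence $G=\{g=1\}$ is closed.

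\emph{Spacing.} By \eqref{eq:clades} and the Glivenko--Cantelli theorem, $D_{12}$ has limiting frequency $1-h_{12}$, which equals $1-|\xi_1\wedge\xi_2|$ by \eqref{eq:key}. Comparing with \eqref{eq:frequency}, we see that $x\wedge y\in G$ for $\mu\otimes\mu$-almost every $(x,y)$. As $G$ is closed and $\wedge$ is continuous, this holds for all $x,y\in\supp\mu$. Taking $x=y$ gives $\supp\mu\subseteq G$. By Lemma \ref{lem:preimage} we can also take $x$ and $y$ in different subtrees of any given branchpoint, so $G$ contains all branchpoints.

\emph{Spanning.} A point that has a subtree is an ancestor of a point of $\supp\mu$, by Lemma \ref{lem:preimage}. It remains to rule out a point $x\notin\supp\mu$ with $F(x)=\{x\}$. Such a point is not the root. For each $y\prec x$ the set $F(y)$ has positive mass, so it contains some $z\in\supp\mu$. The point $z\wedge x\in\seg yx$ is $z$ itself, a branchpoint or the root, so it lies in $G$. Letting $y\to x$ gives $x\in G$, and hence $|x|=1$. But then $F(y)$ is a set of positive mass that contains $x$ and has diameter at most $2(1-|y|)$, which tends to $0$ as $y\to x$. This contradicts $x\notin\supp\mu$.
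\end{proof}

The decorations now come from the conditional law of a position, given the point of $\bfT$ at which it lands.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $V$ be uniform on $[0,1]$ and let $K_x(t)=\PP(V\leq t\mid p(V)=x)$ be a regular conditional distribution function. It is jointly Borel in $(x,t)$. Let $\psi$ order the subtrees $\bfS$ of each point in the same way as the disjoint intervals $p^{-1}(\bfS)$ are ordered in $[0,1]$. Put
\[
\beta_a(\bfS)=K_a\big(\inf p^{-1}(\bfS)\big),\qquad\lambda(x)=K_x\big(\inf p^{-1}(F(x)\setminus\{x\})\big),
\]
with $\inf\emptyset=1$. Each $\beta_a$ is nondecreasing. By Lemma \ref{lem:preimage}, the second infimum equals the infimum of the rationals $q$ with $x\prec p(q)$, so $\lambda$ is Borel. If $x$ has exactly one subtree, then the two formulas coincide.

Now take $(\xi_i,U_i)$ as in Construction \ref{con:sampling} and apply the quantile transform. That is, let $W_i=\inf\{t\in[0,1]:K_{\xi_i}(t)\geq U_i\}$, so that
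\begin{equation}\label{eq:quantile}
W_i\leq t\iff U_i\leq K_{\xi_i}(t).
\end{equation}
The pair $(\xi_i,W_i)$ has the law of $(p(V),V)$. Hence the $W_i$ are i.i.d.\ uniform, and almost surely they are distinct and satisfy $p(W_i)=\xi_i$. We claim that each of the rules (a)--(c) puts $i$ left of $j$ exactly when $W_i<W_j$.
\begin{enumerate}
\item[(a)] This is the definition of $\psi$.
\item[(b)] The open interval $p^{-1}(\bfS)$ contains $W_j$ but not $W_i$. So $W_i<W_j$ if and only if $W_i\leq\inf p^{-1}(\bfS)$. By \eqref{eq:quantile}, this is the condition in rule (b).
\item[(c)] If $\xi_i=\xi_j$, then $W_i$ and $W_j$ are the images of $U_i$ and $U_j$ under the same nondecreasing function.
\end{enumerate}
Thus the sampled chain satisfies \eqref{eq:order} with $W$ in place of $V$. By \eqref{eq:sampled} and \eqref{eq:meet}, its sets $D_{ij}$ are given by \eqref{eq:key} with $W$ in place of $V$. So the sampled chain is the same function of $(W_i)$ as the given chain is of $(V_i)$, and the two have the same law.
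\end{proof}

\subsection{Uniqueness of the representation}\label{sec:uniqueness}

\begin{proof}[Proof of Proposition \ref{prop:uniqueness}]
Draw a labelled chain from the common law. Then draw the two samples $(\xi_i,U_i)_{i\geq1}$ and $(\xi_i',U_i')_{i\geq1}$ from their conditional laws given this chain. Each sample is i.i.d., and both produce the same labelled chain. The statements below hold almost surely, and one outcome for which they all hold provides $\varphi$.

The points $\xi_i$ lie in $\supp\mu$ and visit each open set of positive mass infinitely often. By spanning, $\bigcup_i\seg r{\xi_i}$ is therefore dense in $\bfT$, and every subtree of every point contains some $\xi_i$. The same is true in $\bfT'$.

\emph{The IP-tree.} For $i\neq j$, the point $\xi_i\wedge\xi_j$ is a sample point, a branchpoint or the root. By spacing and \eqref{eq:frequency},
\[
|\xi_i\wedge\xi_j|=1-\lim_{n\to\infty}\frac1n\#(D_{ij}\cap[n])=|\xi_i'\wedge\xi_j'|.
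\]
Since $|\xi_i|=\sup_{j\neq i}|\xi_i\wedge\xi_j|$, we also have $|\xi_i|=|\xi_i'|$. In any real tree, points $x\preceq\xi_i$ and $y\preceq\xi_j$ satisfy
\[
d(x,y)=|x|+|y|-2\min\{|x|,|y|,|\xi_i\wedge\xi_j|\}.
\]
So the height-preserving maps $\seg r{\xi_i}\to\seg{r'}{\xi_i'}$ fit together to an isometry between dense subsets. By completeness it extends to an isometry $\varphi$ of $\bfT$ onto $\bfT'$, with $\varphi(r)=r'$ and $\varphi(\xi_i)=\xi_i'$. The empirical measures of the two samples converge weakly to $\mu$ and $\mu'$, so $\varphi$ carries $\mu$ to $\mu'$. Consequently it carries $\mu_s$ to $\mu_s'$.

\emph{The planar order.} Given two subtrees of a point, choose $\xi_i$ in one and $\xi_j$ in the other. By rule (a), the order of these subtrees and the order of their images both agree with the order of the leaves $i$ and $j$. So $\varphi$ carries $\psi$ to $\psi'$.

\emph{The function $\lambda$.} Let $L$ be the set of $i$ such that $\xi_i$ is not an atom and $i$ is left of some $j$ with $\xi_i\prec\xi_j$. The primed sample gives the same set. By rule (b), $i\in L$ exactly when $\xi_i$ is not an atom, has a subtree, and satisfies $U_i\leq\lambda(\xi_i)$. By the law of large numbers, $\frac1n\sum_{i\in L\cap[n]}\delta_{\xi_i}$ converges weakly to $\lambda\,d\mu_s$, and likewise in $\bfT'$. So $\varphi$ carries $\lambda\,d\mu_s$ to $\lambda'\,d\mu_s'$, which is (iii).

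\emph{The functions $\beta_a$.} Let $\bfS$ be a subtree of an atom $a$, and choose $\xi_j\in\bfS$. By rule (b), the set of $i$ such that $\xi_i=a$ and $i$ is left of $j$ has limiting frequency $\mu(\{a\})\beta_a(\bfS)$. This holds simultaneously for the countably many pairs $(a,\bfS)$ in either tree. The pair $(\varphi(a),\varphi(\bfS))$ gives the same set of indices, and (iv) follows.

\emph{The isometry is unique.} It suffices to show that an isometry $\theta$ of $\bfT$ onto itself that preserves $r$, $\mu$ and $\psi$ is the identity. Let $\ell(x)$ be the mass of the set of points left of $x$. If $x$ is left of $y$, then so are all points left of $x$ and all points of $F(x)$, whence
\[
\ell(y)\geq\ell(x)+\mu(F(x)).
\]
Suppose that $x$ has a subtree. Then $\mu(F(\theta x))=\mu(F(x))>0$ and $\ell(\theta x)=\ell(x)$, so neither of $x$ and $\theta x$ is left of the other. They are thus comparable and have the same height, so they are equal. Unless $\bfT$ is a single point, the points that have a subtree are dense. Hence $\theta$ is the identity.
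\end{proof}

\section{Scaling limits}\label{sec:scaling}

The sets $D_{ij}$ correspond to intervals of $[0,1]$, so the Glivenko--Cantelli theorem controls all their sizes at once. This gives the scaling limit.

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
By the proof of Corollary \ref{cor:decomposition}, we may condition on $H$. It then suffices to prove convergence to the tree $\bfT$ of Construction \ref{con:tree}. Let $\xi_i=p(V_i)$ and $n\geq2$.

Let $v_i\in T_n^\trim$ be the parent of leaf $i$. For distinct $i,j\leq n$, the most recent common ancestor of $v_i$ and $v_j$ has height $h^n_{ij}=1-\frac1n\#(D_{ij}\cap[n])$. The vertex $v_i$ has height $\max_{j\leq n,\,j\neq i}h^n_{ij}$. By \eqref{eq:clades}, \eqref{eq:key} and \eqref{eq:meet},
\[
\big|h^n_{ij}-|\xi_i\wedge\xi_j|\big|\leq\delta_n:=\sup_{I\subseteq[0,1]\text{ interval}}\Big|\frac1n\#\{k\leq n:V_k\in I\}-\Leb(I)\Big|,
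\]
and $\delta_n\to0$ almost surely.

Fix $\eps>0$ and partition $\bfT$ into countably many Borel cells of diameter at most $\eps$. Let $N_n(A)$ be the number of $i\leq n$ with $\xi_i\in A$. Call $i\leq n$ \emph{good} if the cell $A_i$ containing $\xi_i$ has $N_n(A_i)\geq2$. For good $i$, some other $j\leq n$ has $|\xi_i\wedge\xi_j|\geq|\xi_i|-\eps$, so the height of $v_i$ is within $\delta_n+\eps$ of $|\xi_i|$. For good $i$ and $j$, the distance between $v_i$ and $v_j$ is therefore within $4\delta_n+2\eps$ of $d(\xi_i,\xi_j)$.

Let $R_n$ consist of the pair of roots and the sets $\{v_i\}\times A_i$ for good $i$. Its distortion is at most $4\delta_n+4\eps$. Coupling the two measures cell by cell gives $R_n$ mass at least
\[
\sum_{A:\,N_n(A)\geq2}\min\{N_n(A)/n,\ \mu(A)\}.
\]
This tends to $1$ almost surely, by the law of large numbers and dominated convergence. So the limit superior of the Gromov--Prokhorov distance between $T_n^\trim$ and $\bfT$ is almost surely at most $4\eps$. Letting $\eps\to0$ along a sequence completes the proof.
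\end{proof}

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21 (1993), 248--289.

\bibitem{Duq} T.~Duquesne. The coding of compact real trees by real valued functions. arXiv:math/0604106 (2006).

\bibitem{Eva} S.~N.~Evans. \emph{Probability and Real Trees}. Lecture Notes in Mathematics 1920, Springer, 2008.

\bibitem{EGW} S.~N.~Evans, R.~Gr\"ubel and A.~Wakolbinger. Doob--Martin boundary of R\'emy's tree growth chain. \emph{Ann. Probab.} 45 (2017), 225--277.

\bibitem{For} N.~Forman. Exchangeable hierarchies and mass-structure of weighted real trees. \emph{Electron. J. Probab.} 25 (2020). arXiv:1801.02700.

\bibitem{FHP} N.~Forman, C.~Haulk and J.~Pitman. A representation of exchangeable hierarchies by sampling from random real trees. \emph{Probab. Theory Related Fields} 172 (2018), 1--29.

\bibitem{FLS} F.~Foutel-Rodier, A.~Lambert and E.~Schertzer. Exchangeable coalescents, ultrametric spaces, nested interval-partitions: a unifying approach. \emph{Ann. Appl. Probab.} 31 (2021), 2046--2090.

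\bibitem{Gel} D.~Geldbach. Continuum asymptotics for tree growth models with uniform backward dynamics. arXiv:2309.04336 (2023).

\bibitem{Ger} J.~Gerstenberg. Exchangeable interval hypergraphs and limits of ordered discrete structures. \emph{Ann. Probab.} 48 (2020), 1128--1167.

\bibitem{Gne} A.~V.~Gnedin. The representation of composition structures. \emph{Ann. Probab.} 25 (1997), 1437--1450.

\bibitem{Gro} M.~Gromov. \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}. Birkh\"auser, 1999.

\bibitem{Guf} S.~Gufler. A representation for exchangeable coalescent trees and generalized tree-valued Fleming--Viot processes. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{LU} A.~Lambert and G.~Uribe Bravo. The comb representation of compact ultrametric spaces. \emph{$p$-Adic Numbers Ultrametric Anal. Appl.} 9 (2017), 22--38.

\bibitem{Loh} W.~L\"ohr. Equivalence of Gromov--Prohorov- and Gromov's $\underline{\Box}_\lambda$-metric on the space of metric measure spaces. \emph{Electron. Commun. Probab.} 18 (2013), no.~17.

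\end{thebibliography}

\end{document}
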